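\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand\R{{\mathbf{R}}}
\renewcommand\S{{\mathcal{S}}}
\newcommand\eps{\varepsilon}
\newcommand\Fav{\operatorname{Fav}}
\newcommand\diam{\operatorname{diam}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}

\theoremstyle{definition}
  \newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[Quantitative Besicovitch theorem: a short proof]{A short proof of the quantitative Besicovitch projection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tao's theorem that a planar set of bounded length which is quantitatively unrectifiable at $N$ separated scales has small Favard length. The argument never counts intersections with lines. The three nested selections of scales in the original proof are replaced by one telescoping sum, carried out at a single point of the plane. As a by-product, the exponent $1/100$ improves to $1/6$.
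\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Besicovitch projection theorem}

This note gives a simpler proof of the main result of Tao's paper \cite{tao}, which is an effective form of Besicovitch's projection theorem. We begin with the notions of length that enter the statement.

\begin{definition}[Spherical measure]
For $E \subset \R^2$ and $0 \leq r_- \leq r_+$, we write $\S^1_{r_-,r_+}(E)$ for the infimum of $\sum_B \diam(B)$ over all finite or countable covers of $E$ by open balls $B$ with radii $r(B) \in [r_-,r_+]$. The \emph{spherical measure} of $E$ is $\S^1(E) := \lim_{r_+ \to 0} \S^1_{0,r_+}(E)$.
\end{definition}

\begin{definition}[Favard length]
Let $m$ be Lebesgue outer measure on $\R$, let $\sigma$ be the rotation invariant probability measure on the unit circle $S^1$, and put $\pi_\omega(x) := x \cdot \omega$ for $\omega \in S^1$. The \emph{Favard length} of a compact set $E \subset \R^2$ is
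$$ \Fav(E) := \int_{S^1} m(\pi_\omega(E))\ d\sigma(\omega).$$
\end{definition}

\begin{theorem}[Besicovitch projection theorem]\label{besithm} \cite{besi}, \cite[Ch. 18]{mattila}
If a compact set $E \subset \R^2$ has finite spherical measure, and meets every Lipschitz graph in a set of spherical measure zero, then $\Fav(E) = 0$.
\end{theorem}

Effective bounds were first found for self-similar sets. For the $n^{th}$ generation of the four-corner Cantor set, Peres and Solomyak \cite{peres} obtained an explicit rate of decay, Nazarov, Peres and Volberg \cite{nazarov} obtained a power law, and a recent preprint of Marshall and Uriarte-Tuero \cite{marshall} gives the rate $1/n$ up to logarithms. For Ahlfors regular sets, D\k{a}browski \cite{dabrowski} showed that large Favard length forces a big piece of a Lipschitz graph. Tao's theorem needs neither self-similarity nor regularity. Its hypotheses are instead imposed along a sequence of scales.

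\subsection{Tao's quantitative version}

Unrectifiability is measured in \cite{tao} by the following quantity.

\begin{definition}[Rectifiability constant]\label{rec}
For $E \subset \R^2$ and $\eps, r, M > 0$, let $R_E(\eps,r,M)$ be the supremum of
$$ \frac{m( \{ t \in J: t \omega_1 + (F(t)+s) \omega_2 \in E \hbox{ for some } |s| \leq \eps \} )}{m(J)}$$
over orthonormal pairs $\omega_1,\omega_2$, functions $F: \R \to \R$ with Lipschitz constant at most $M$, and bounded intervals $J$ with $m(J) \geq r$.
\end{definition}

Throughout, $X \lesssim Y$ and $X = O(Y)$ mean that $X \leq CY$ with $C$ an absolute constant.

\begin{theorem}[Quantitative Besicovitch projection theorem]\label{main}
Let $L, \delta > 0$, and let $E \subset \R^2$ be compact with $\S^1(E) \leq L$. Let $N \geq 1$, and let
$$ 0 < r_{N,-} \leq r_{N,+} \leq \ldots \leq r_{1,-} \leq r_{1,+} \leq 1$$
be scales for which the following hold.
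\begin{itemize}
\item (Uniform length bound) For $1 \leq n \leq N$,
\begin{equation}\label{length-bound}
\S^1_{r_{n,-},r_{n,+}}(E) \leq L.
\end{equation}
\item (Scale separation) For $1 \leq n < N$,
\begin{equation}\label{scale-sep}
r_{n+1,+} \leq \frac{1}{2} r_{n,-}.
\end{equation}
\item (Unrectifiability) For $1 \leq n < N$,
\begin{equation}\label{re}
R_E\Big( r_{n+1,+}, r_{n,-}, \frac{1}{r_{n,-}} \Big) \leq \delta.
\end{equation}
\end{itemize}
Then
$$ \Fav(E) \lesssim (\delta + N^{-1/6}) L.$$
\end{theorem}

Taking $\delta = N^{-1/100}$ gives $\Fav(E) \lesssim N^{-1/100} L$, which is \cite[Theorem 1.13]{tao}. The assumption made there that $E$ lies in the unit ball is not needed. We do not know whether the exponent $1/6$ is sharp. The deduction of Theorem \ref{besithm} from Theorem \ref{main} can be found in \cite[Section 1]{tao}.

\begin{remark}
Davey and Taylor \cite{davey} extended Tao's argument to nonlinear projections. They state \eqref{re} with $r_{n+2,+}$ in place of $r_{n+1,+}$. Theorem \ref{main} remains true under this weaker hypothesis, as one sees by discarding the scales of even index.
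\end{remark}

\subsection{The method and its sources}

Tao's proof finitises the classical one. It removes in turn the lines of high multiplicity, the lines of positive multiplicity, and the strips of high density. Each step takes place in a range of scales selected inside the previous range, and leaves exceptional sets in $E \times S^1$ which have to be carried to the end.

We remove only the strips of high density, and we do so at all widths at once. At each point $x$ this leaves a closed set $G_x$ of directions which does not depend on any scale. The main step, Proposition \ref{average}, says that the sectors at $x$ pointing along these directions have small density on average over the scales. It is a statement about one point and an arbitrary finite measure. Multiplicity is not needed, because a strip of bounded density cannot have substantial density at many different distances from $x$. The irregularity of $G_x$ is paid for by the measures of the differences between its successive neighbourhoods, and these sum to at most $1$.

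Several ingredients are borrowed. The division into sectors of high and low density, and the use of strips to cover the gaps in a set of good directions, belong to the classical proof; see \cite[Ch. 18]{mattila} and \cite[Sections 8, 9]{tao}. Covering a piece of a strip by two sectors is also classical; see \cite[Lemma 15.14]{mattila} and \cite[Lemma 5.5]{tao}. Comparing successive neighbourhoods of a set is the device behind the quantitative density theorem of \cite[Section 2]{tao}, where it serves a different purpose. The control of sectors by an angular average of projected densities comes from Martikainen and Orponen \cite{mo} and Chang and Tolsa \cite{ct}. Closest to our use of it is \cite{dabrowski}, where good directions are also chosen by the maximal function of the projected measure, and a conical energy over those directions is bounded. There the good directions are then enlarged to an arc by a long iteration, which we do not need. In the qualitative setting, Tasso \cite{tasso} has proved a projection theorem for measures which does not require the slices to be discrete.

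Apart from basic measure theory, the only result we quote is the Hardy--Littlewood maximal inequality on the line.

\subsection{Organisation of the paper}

Section \ref{reduce-sec} reduces Theorem \ref{main} to two independent propositions. The first, proved in Section \ref{low-sec}, uses \eqref{length-bound} and \eqref{re} at a single scale to dispose of the points whose sectors have low density. The second is the averaged estimate described above, and is proved in Section \ref{conclude-sec}.

\section{Reduction to two sector estimates}\label{reduce-sec}

Let the hypotheses be as in Theorem \ref{main}. The formula $\mu(A) := \S^1(A \cap E)$ defines a Borel measure on $\R^2$ of mass at most $L$. A ball projects to an interval of the same diameter, so
\begin{equation}\label{proj}
m(\pi_\omega(A)) \leq \mu(A)
\end{equation}
for all Borel $A \subset E$ and all $\omega \in S^1$. This settles the case $N=1$, and we assume from now on that $N \geq 2$.

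Write $r_n := r_{n,+}$ and $k := \lfloor \sqrt{N-1} \rfloor$. We cut the indices $1,\ldots,k^2$ into $k$ consecutive \emph{blocks} $\{a,\ldots,b-1\}$, where $b = a+k \leq N$. All indices $n$ in such a block are given the same aperture $\alpha_n := r_a$. Thus $r_{n,-} \leq \alpha_n \leq 1$.

\begin{definition}[Sector density]
For $x \in \R^2$, $\omega \in S^1$ and $\rho, \alpha > 0$, define the \emph{sector}
$$ X_{x,\omega}(\rho,\alpha) := \{ y \in \R^2: \rho/3 \leq |y-x| \leq \rho;\ |(y-x) \cdot \omega| \leq 6 \alpha \rho \}.$$
For $1 \leq n \leq k^2$, the \emph{sector density} at scale index $n$ is
$$ \Theta_n(x,\omega) := \sup_{r_{n+1} \leq \rho \leq 2r_n} \frac{\mu(X_{x,\omega}(\rho,\alpha_n))}{\alpha_n \rho}.$$
\end{definition}

Let $K, \eta > 0$ be parameters, to be chosen at the end of this section.

\begin{definition}[Light directions]
A direction $\omega \in S^1$ is \emph{light} at $x$ if
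$$ \mu( \{ y \in \R^2: |(y-x) \cdot \omega| < s \} ) \leq Ks \quad \hbox{for every } s > 0.$$
We write $G_x$ for the set of directions which are light at $x$.
\end{definition}

By Fatou's lemma, the set $\{(x,\omega): \omega \in G_x\}$ is closed and the functions $\Theta_n$ are upper semicontinuous. In particular both are Borel.

\begin{proposition}[Low density sectors are negligible]\label{low}
For all $1 \leq n \leq k^2$ and $\omega \in S^1$,
$$ m\big( \pi_\omega( \{ x \in E: \Theta_n(x,\omega) \leq \eta \} ) \big) \lesssim (\eta + \delta) L.$$
\end{proposition}

\begin{proposition}[Light directions have low density on average]\label{average}
For every $x \in \R^2$,
$$ \sum_{n=1}^{k^2} \int_{G_x} \Theta_n(x,\omega)\ d\sigma(\omega) \lesssim Kk.$$
\end{proposition}

The trivial bound for this sum is $O(Kk^2)$, so the second proposition gains a factor of $k$.

\begin{proof}[Proof of Theorem \ref{main}, given Propositions \ref{low} and \ref{average}]
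Integrating Proposition \ref{average} against $\mu$, we find an index $1 \leq n \leq k^2$ for which
\begin{equation}\label{good-scale}
\int_{S^1} \int_E 1_{G_x}(\omega) \Theta_n(x,\omega)\ d\mu(x)\, d\sigma(\omega) \lesssim KL/k.
\end{equation}
Fix $\omega$. Every $x \in E$ is of at least one of three types:
\begin{itemize}
\item[(i)] $\omega \notin G_x$;
\item[(ii)] $\omega \in G_x$ and $\Theta_n(x,\omega) > \eta$;
\item[(iii)] $\Theta_n(x,\omega) \leq \eta$.
\end{itemize}
The Hardy--Littlewood maximal inequality \cite[Theorem 2.19]{mattila} states that
$$ m( \{ t \in \R: \nu((t-s,t+s)) > Ks \hbox{ for some } s>0 \} ) \lesssim \nu(\R)/K$$
for every finite Borel measure $\nu$ on $\R$. Taking $\nu$ to be the pushforward of $\mu$ by $\pi_\omega$, we see that the points of type (i) project to a set of measure $O(L/K)$. For type (ii) we use \eqref{proj} and Markov's inequality, and for type (iii) we use Proposition \ref{low}. Altogether,
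$$ m(\pi_\omega(E)) \lesssim \frac{L}{K} + \frac{1}{\eta} \int_E 1_{G_x}(\omega) \Theta_n(x,\omega)\ d\mu(x) + (\eta+\delta) L.$$
Integrating in $\omega$ and using \eqref{good-scale} gives
$$ \Fav(E) \lesssim \Big( \frac{1}{K} + \frac{K}{\eta k} + \eta + \delta \Big) L.$$
Now take $K := k^{1/3}$ and $\eta := k^{-1/3}$, and note that $k^{-1/3} \lesssim N^{-1/6}$.
\end{proof}

\section{Eliminating low density sectors}\label{low-sec}

In this section we prove Proposition \ref{low}. The idea is to delete the intervals above which the set is too tall to be a Lipschitz graph. Above each maximal such interval, the set fits into two sectors.

Rotate so that $\pi_\omega(x) = x_1$, and abbreviate $\alpha := \alpha_n$, $\eps := r_{n+1}$. By \eqref{length-bound}, we can cover $E$ by balls $B$ with $r_{n,-} \leq r(B) \leq r_n$ and $\sum_B r(B) \leq L$. It is therefore enough to fix one of these balls and to prove
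\begin{equation}\label{one-ball}
m(\pi_\omega(P)) \lesssim (\eta+\delta) r(B), \quad \hbox{where } P := \{ x \in E \cap B: \Theta_n(x,\omega) \leq \eta \}.
\end{equation}

For a half-open dyadic interval $Q$, let $3Q$ be the closed concentric interval of three times the length, and let $d(Q)$ be the diameter of $\{ x \in P: x_1 \in 3Q \}$, taken to be zero if this set is empty. Call $Q$ \emph{steep} if
$$ d(Q) > \max\Big( \eps, \frac{m(Q)}{2\alpha} \Big).$$
If $Q$ is steep, then $m(Q) \leq 4r(B)$ and $3Q$ meets $\pi_\omega(B)$. Hence every steep interval lies in a maximal one, and the maximal ones, being disjoint, have total length $O(r(B))$.

\begin{lemma}[Two sectors]\label{two}
If $Q$ is a maximal steep interval, then
$$ \mu( \{ z \in P: z_1 \in Q \} ) \leq 2 \eta\, m(Q).$$
\end{lemma}

\begin{proof}
Put $\rho := d(Q)$, so that $r_{n+1} < \rho \leq 2r_n$. The parent $Q'$ of $Q$ has $d(Q') \geq \rho > \eps$ but is not steep, so $\rho \leq m(Q')/(2\alpha) = m(Q)/\alpha$. Since $Q$ is steep, we obtain
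$$ \alpha \rho \leq m(Q) < 2 \alpha \rho.$$
Choose $x,y \in P$ with $x_1,y_1 \in 3Q$ and $|x-y| \geq 2\rho/3$. Let $z \in P$ have $z_1 \in Q$. Then $z$ is within distance $\rho$ of both $x$ and $y$, and at distance at least $\rho/3$ from one of them. Moreover $|z_1-x_1|$ and $|z_1-y_1|$ are at most $3m(Q) < 6\alpha\rho$. Thus $z \in X_{x,\omega}(\rho,\alpha) \cup X_{y,\omega}(\rho,\alpha)$. As $x,y \in P$, each of these two sectors has measure at most $\eta \alpha \rho \leq \eta\, m(Q)$.
\end{proof}

Let $P'$ be the set of $x \in P$ for which $x_1$ lies in no steep interval. Summing Lemma \ref{two} and using \eqref{proj}, we get $m(\pi_\omega(P \backslash P')) \lesssim \eta\, r(B)$. It remains to treat $P'$, which we may suppose non-empty.

Let $x,y \in P'$ and $s > |x_1-y_1|$, and take the dyadic interval $Q$ containing $x_1$ with $s \leq m(Q) < 2s$. Then $y_1 \in 3Q$ and $Q$ is not steep, so $|x_2-y_2| \leq d(Q) \leq \max(\eps, s/\alpha)$. Letting $s$ decrease to $|x_1-y_1|$ yields
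$$ |x_2-y_2| \leq \eps + |x_1-y_1|/\alpha.$$
Consequently the function
$$ F(t) := \inf_{y \in P'} \big( y_2 + |t-y_1|/\alpha \big),$$
whose Lipschitz constant is at most $1/\alpha \leq 1/r_{n,-}$, satisfies $x_2 - \eps \leq F(x_1) \leq x_2$ for every $x \in P'$. Applying \eqref{re} with this $F$ and with $J := \pi_\omega(B)$ gives $m(\pi_\omega(P')) \leq 2\delta\, r(B)$. This proves \eqref{one-ball}, and hence Proposition \ref{low}.

\section{Conclusion of the argument}\label{conclude-sec}

It remains to prove Proposition \ref{average}. Translate so that $x=0$, and write $G := G_0$. For $1 \leq j \leq N$, consider the closed neighbourhoods
$$ U_j := \{ \omega \in S^1: \angle(\omega,\omega_0) \leq 30 r_j \hbox{ for some } \omega_0 \in G \}.$$
We shall prove that every block $\{a,\ldots,b-1\}$ satisfies
\begin{equation}\label{block}
\sum_{n=a}^{b-1} \int_G \Theta_n(0,\omega)\ d\sigma(\omega) \lesssim K + Kk\, \sigma(U_a \backslash U_b).
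\end{equation}
The $U_j$ decrease, so the sets $U_a \backslash U_b$ coming from different blocks are disjoint. Summing \eqref{block} over the $k$ blocks therefore gives the proposition.

Fix a block, and put $\alpha := r_a$ and $w := r_a r_b$. We will measure every sector in this block using strips of the one half-width $w$. For $a \leq n < b$ and $\omega' \in S^1$, let
$$ f_n(\omega') := \frac{1}{w} \mu( \{ y: r_{n+1}/3 \leq |y| \leq 2r_n;\ |y \cdot \omega'| \leq w \} ).$$

Lightness enters through the following observation. Let $J \subset S^1$ be an arc, possibly a single point, whose closure meets $U_b$. Then some $\omega_0 \in G$ is within angle $30 r_b + 2\pi \sigma(J)$ of every point of $J$. If $|y| \leq \rho \leq 2r_a$ and $|y \cdot \omega'| \leq w$ for some $\omega' \in J$, it follows that $|y \cdot \omega_0| \leq 61 w + 2\pi \rho\, \sigma(J)$. Since $\omega_0$ is light, we conclude that for $\rho \leq 2r_a$,
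\begin{equation}\label{strip}
\mu( \{ y: |y| \leq \rho;\ |y \cdot \omega'| \leq w \hbox{ for some } \omega' \in J \} ) \lesssim K (w + \rho\, \sigma(J)).
\end{equation}
By \eqref{scale-sep}, no point lies in more than four of the annuli $\{ r_{n+1}/3 \leq |y| \leq 2r_n \}$. So \eqref{strip}, with $J = \{\omega'\}$ and $\rho = 2r_a$, gives
\begin{equation}\label{sum-f}
\sum_{n=a}^{b-1} f_n(\omega') \lesssim K \quad \hbox{for all } \omega' \in U_b.
\end{equation}

\begin{lemma}[Sectors are controlled by strips]\label{control}
Let $a \leq n < b$ and $\omega \in G$, and put $I_\omega := \{ \omega' \in S^1: \angle(\omega,\omega') \leq 30\alpha \}$. Then
$$ \Theta_n(0,\omega) \lesssim \frac{1}{\alpha} \int_{I_\omega} \big( f_n 1_{U_b} + K 1_{U_a \backslash U_b} \big)\ d\sigma.$$
\end{lemma}

\begin{proof}
Fix $r_{n+1} \leq \rho \leq 2r_n$, and note that $w/\rho \leq w/r_b = \alpha \leq 1$. Define
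$$ f(\omega') := \frac{1}{w} \mu( \{ y: \rho/3 \leq |y| \leq \rho;\ |y \cdot \omega'| \leq w \} ),$$
so that $f \leq f_n$.

If $y \in X_{0,\omega}(\rho,\alpha)$, then $|y \cdot \omega| \leq 18 \alpha |y|$, so one of the unit vectors orthogonal to $y$ is within angle $9\pi\alpha < 29\alpha$ of $\omega$. Every $\omega'$ within angle $w/\rho$ of that vector lies in $I_\omega$ and has $|y \cdot \omega'| \leq w$. By Fubini's theorem,
\begin{equation}\label{smooth}
\frac{\mu(X_{0,\omega}(\rho,\alpha))}{\rho} \lesssim \int_{I_\omega} f\ d\sigma.
\end{equation}

On $I_\omega \cap U_b$ we use $f \leq f_n$. Since $I_\omega$ is connected and meets the closed set $U_b$ (at $\omega$), the remainder $I_\omega \backslash U_b$ is a union of at most countably many disjoint arcs $J$, each with an endpoint in $U_b$. For $|y| \geq \rho/3$, the set of $\omega' \in J$ with $|y \cdot \omega'| \leq w$ has measure at most $\min(\sigma(J), 3w/\rho)$. Fubini's theorem and \eqref{strip} now give
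$$ \int_J f\ d\sigma \lesssim \frac{1}{w} \min\Big( \sigma(J), \frac{w}{\rho} \Big) \cdot K (w + \rho\, \sigma(J)) \leq 2K \sigma(J).$$
Summing over $J$, and noting that $I_\omega \subset U_a$ because $\omega \in G$, we arrive at
$$ \int_{I_\omega} f\ d\sigma \lesssim \int_{I_\omega} \big( f_n 1_{U_b} + K 1_{U_a \backslash U_b} \big)\ d\sigma.$$
Insert this into \eqref{smooth}, divide by $\alpha$, and take the supremum over $\rho$.
\end{proof}

A given $\omega'$ belongs to $I_\omega$ for a set of $\omega$ of measure $O(\alpha)$. Integrating Lemma \ref{control} over $\omega \in G$ therefore yields
$$ \int_G \Theta_n(0,\omega)\ d\sigma(\omega) \lesssim \int_{U_b} f_n\ d\sigma + K \sigma(U_a \backslash U_b).$$
Summing over the $k$ indices $a \leq n < b$ and applying \eqref{sum-f}, we obtain \eqref{block}. Proposition \ref{average} follows, and with it Theorem \ref{main}.

\end{document}
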